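\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\nR}{\mathbb{R}}
\newcommand{\nH}{\mathbb{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[Radial solutions of the Kuramoto--Sivashinsky equation]{Global regularity and long-time behavior of radial solutions of the two-dimensional Kuramoto--Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional Kuramoto--Sivashinsky equation in the whole plane, and in a disk with Neumann boundary conditions. We prove that every radially symmetric initial value in $H^1$, of any size, generates a global smooth solution. For large radial data this was previously known only in annuli, where a singularity at the center cannot occur. The proof uses the background profile method of Nicolaenko, Scheurer and Temam, with a profile whose width is selected at each time by the solution. In a disk we further obtain an absorbing ball with radius polynomial in the size of the domain, a compact global attractor and an inertial manifold. The regularity problem without symmetry remains open.
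\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to show that radially symmetric solutions of the Kuramoto--Sivashinsky equation
\begin{equation}\label{KS}
\frac{\partial h}{\partial t}+\Delta^2h+\Delta h+\frac12|\nabla h|^2=0
\end{equation}
do not develop singularities in two space dimensions. The equation was derived for the phase of chemical oscillations \cite{KT} and for the position of an unstable flame front \cite{Si}. For a front moving through three-dimensional space, the relevant dimension is two. We take $\Omega=\nR^2$, or $\Omega=\{|x|<R\}$ with $R\geq1$ and
\begin{equation}\label{BC}
\frac{\partial h}{\partial n}=\frac{\partial\Delta h}{\partial n}=0\quad\text{on }\partial\Omega .
\end{equation}

In one dimension the nonlinear term conserves $\int h_x^2\,dx$, and global existence follows at once. Uniform bounds in time were first obtained by Nicolaenko, Scheurer and Temam \cite{NST} for odd $h_x$. They subtracted from the solution a background profile that increases everywhere except in a thin layer. Where the profile increases, the nonlinear term acts as a damping. In the layer the solution is small, by symmetry, and the dissipation dominates. The symmetry assumption was removed in \cite{CEES} and \cite{Go} by letting the profile translate with the solution. Sharper bounds can be found in \cite{BG}, \cite{GO}, \cite{GJO} and \cite{IKX}. Farhat, Panetta, Titi and Ziane \cite{FPTZ} showed that the same device stabilizes a two-dimensional model of baroclinic turbulence, for solutions that are odd in one variable. Their work is our point of departure.

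In two dimensions the balance of $\int|\nabla h|^2$ contains the term $\int|\nabla h|^2\Delta h$, which has no sign, and there is no maximum principle. Global regularity is a long-standing open problem. It is known for restricted data in thin domains (\cite{ST}, \cite{Mo}, \cite{BKRZ}), and for small data when few modes are unstable (\cite{AM1}, \cite{AM2}). It is also known for modified equations (see, e.g., \cite{FM}, \cite{LM}, \cite{TM}). We refer to \cite{AMM} for recent work on the instability.

If $h$ depends only on $r=|x|$, then $u=h_r$ satisfies
\begin{equation}\label{rad}
u_t+uu_r+\cL u+\cL^2u=0,\qquad \cL u=u_{rr}+\left(\frac ur\right)_r ,
\end{equation}
and \eqref{BC} becomes $u(R)=\cL u(R)=0$. The closest earlier results concern this equation in an annulus $0<r_0<r<R$. Bellout, Benachour and Titi \cite{BBT} proved global existence there, and Demirkaya and Stanislavova \cite{DS} found an absorbing ball whose radius depends on $r_0$. In an annulus $\cL^2$ differs from $\partial_r^4$ by terms of lower order with bounded coefficients, so the one-dimensional energy $\int u^2\,dr$ can be used. These terms are of the same strength as $\partial_r^4$ at the center, which is where a converging front focuses. To our knowledge, no global result for large radial data has been available in a domain containing the center.

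We settle this case. Theorems \ref{thm_plane} and \ref{thm_disk} show that every radial $h_0\in H^1(\Omega)$ generates a global smooth solution, both in the plane and in the disk. In the disk we also obtain
\[
\limsup_{t\to\infty}\int_0^R\min\{r,1\}\,u^2\,dr\leq CR^{7/2},
\]
with an absolute constant $C$. We make no claim about solutions that are not radial.

The difficulty is that the two principal terms of \eqref{rad} require different weights. The operator $\cL^2$ is dissipative for the measure $r\,dr$, while $uu_r$ is conservative for $dr$. We use the first measure for $r\ll\lambda$ and the second for $r\geq\lambda$. In the outer region $\cL^2$ then produces a destabilizing potential proportional to $r^{-4}$. We overcome it with the background profile $-3r^{-3}$, which is brought back to zero in a layer of width $2\lambda$ around the center, where $u$ vanishes. This is the mechanism of \cite{NST} and \cite{FPTZ}. Here it is used to prove regularity, and no fixed $\lambda$ will do. If the solution is large in the layer, the change of weight creates an uncontrolled cubic term. If it is small there, the forcing caused by the profile is not compensated by dissipation. We therefore maximize a penalized functional over $\lambda$, and the optimality condition keeps the solution between these two regimes. This dilation of the profile takes the place of the translation in \cite{CEES} and \cite{Go}. The problem is scale invariant at leading order, so the argument has no small parameter and the constants have to be computed. All of the computations can be checked by hand.

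In section 2 we explain why a single power weight cannot work. Section 3 contains the notation and the local theory. In section 4 we construct the background profile and prove the main inequality. Global existence in the plane is proved in section 5. In section 6 we treat the disk and obtain the absorbing ball and the attractor, and in section 7 the inertial manifold. Section 8 is an appendix containing a weighted cubic inequality.

\section{The linear problem}
In the disk, $-\cL$ has eigenfunctions $J_1(j_nr/R)$ and eigenvalues $\mu_n=(j_n/R)^2$, where $j_n$ is the $n$-th positive zero of the Bessel function $J_1$. The corresponding modes of \eqref{rad} have growth rates $\mu_n-\mu_n^2$. Thus $u=0$ is linearly unstable when $R>j_1$.

A different loss of dissipation occurs at small scales. Throughout the paper we write
\begin{equation}\label{var}
s=\log r,\qquad v=\frac ur,\qquad p=v',
\end{equation}
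where a prime always denotes $d/ds=r\,d/dr$. By checking on powers of $r$ one finds
\begin{equation}\label{Ls}
u_{rr}=\frac{p'+p}{r},\qquad \cL u=\frac{p'+2p}{r},\qquad \cL^2u=\frac{v''''-4v''}{r^3}.
\end{equation}
For $u\in C_c^\infty(0,\infty)$ we have $-\int r^au^2u_r\,dr=\frac a3\int r^{a-1}u^3\,dr$, so the nonlinear term is conservative only when $a=0$. On the other hand, put $\sigma=(1-a)/2$ and $v=e^{\sigma s}\varphi(s/n)$ with $0\neq\varphi\in C_c^\infty(\nR)$. Then, as $n\to\infty$,
\[
\int r^au\,\cL^2u\,dr=\int e^{-2\sigma s}v\,(v''''-4v'')\,ds=n\,\sigma^2(\sigma^2-4)\|\varphi\|_{L^2}^2+O(1).
\]
This gives the following statement, which applies in particular to $a=0$.

\begin{proposition}
If $-3<a<5$ and $a\neq1$, the form $\int_0^\infty r^au\,\cL^2u\,dr$ takes negative values on $C_c^\infty(0,\infty)$.
\end{proposition}

\section{Function spaces and notation}
We set $R=\infty$ when $\Omega=\nR^2$. Let $\nH=L^2((0,R),r\,dr)$, and define
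\[
E(u)=\int_0^Ru^2\,r\,dr=\frac1{2\pi}\|\nabla h\|_{L^2}^2,\qquad E_*(u)=\int_0^R\min\{r,1\}\,u^2\,dr .
\]
We call $u$ \emph{admissible} on $(0,R)$ if $u=h_r$, where $h$ is radial, belongs to $H^k(\Omega)$ for every $k$, and satisfies \eqref{BC} when $R<\infty$. In that case $v$ is bounded, and $p$, $p'$, $p''$ are $O(r^2)$ at the origin. If $R<\infty$, then \eqref{Ls} gives
\begin{equation}\label{BCs}
v=0,\quad p'=-2p\qquad\text{at } s=s_R:=\log R .
\end{equation}
If $R=\infty$, then $u$ and its derivatives tend to zero at infinity, and all the boundary terms at infinity below vanish.

\begin{remark}
The letters $c$ and $C$ stand for positive absolute constants whose values may vary between occurrences. Numbered constants are also absolute, and they stay fixed.
\end{remark}

We recall the local theory. Let $A=\Delta^2+\Delta$, with the conditions \eqref{BC} in the disk. By the spectral theorem and Ladyzhenskaya's inequality, for $0<t\leq1$ and up to constants depending on $\Omega$,
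\begin{gather*}
\|\nabla e^{-tA}f\|_{L^4}\lesssim t^{-1/8}\|\nabla f\|_{L^2},\qquad
\|\nabla e^{-tA}f\|_{L^4}\lesssim t^{-3/8}\|f\|_{L^2},\\
\|\nabla e^{-tA}f\|_{L^2}\lesssim t^{-1/4}\|f\|_{L^2}.
\end{gather*}
Hence, in the seminorm $\sup_{t\leq\tau}t^{1/8}\|\nabla h(t)\|_{L^4}$, the bilinear term in Duhamel's formula has norm $O(\tau^{1/2})$. The contraction principle and standard parabolic regularity (see \cite{He}, \cite{Lu}) give the following lemma.

\begin{lemma}\label{local}
For $h_0\in H^1(\Omega)$ there is a unique maximal mild solution $h\in C([0,T_*);H^1)$ of \eqref{KS} for which $t^{1/8}\|\nabla h(t)\|_{L^4}$ is locally bounded. It depends continuously on $h_0$, and it lies in $C^\infty((0,T_*);H^k)$ for every $k$. For each $\varrho>0$ there is $\tau>0$ such that $\|\nabla h_0\|_{L^2}\leq\varrho$ implies $T_*>\tau$, together with a bound on $\|\nabla h(\tau)\|_{H^2}$ depending only on $\varrho$ and $\Omega$. In particular, $\|\nabla h(t)\|_{L^2}\to\infty$ as $t\to T_*$ if $T_*<\infty$.
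\end{lemma}

By uniqueness, radial data give radial solutions, and $u(t)$ is admissible for $0<t<T_*$. Our task is to bound $E(u(t))$.

\section{The background profile}
We use the weight $w$ and the profile $g$ given by
\[
w(r)=\begin{cases}\frac12(3r-r^3),&r\leq1,\\ 1,&r\geq1,\end{cases}
\qquad
g(r)=\begin{cases}-\frac3{256}r^2(28-5r^2),&r\leq2,\\ -3r^{-3},&r\geq2.\end{cases}
\]
Both are $C^1$, and $\min\{r,1\}\leq w\leq\frac32r$. For $\lambda>0$ let $w_\lambda(r)=w(r/\lambda)$ and $g_\lambda(r)=\lambda^{-3}g(r/\lambda)$, and set
\begin{align}
H_\lambda(u)&=\int_0^R\Big(\frac12w_\lambda u^2-g_\lambda u\Big)dr-\frac{21}{8}\lambda^{-5},\label{H}\\
\cD_\lambda(u)&=\int_0^Rw_\lambda\left(u_{rr}^2+\Big(\frac ur\Big)_r^2+\frac{u^2}{(\lambda+r)^4}\right)dr .\notag
\end{align}
For a profile $\phi$ we put $\Gamma_\phi=\phi/r^2$ and
\begin{equation}\label{ell}
\ell_\phi(u)=\int_{-\infty}^{s_R}\big(\Gamma_\phi''\,p'+4\Gamma_\phi'\,p\big)\,ds .
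\end{equation}
By \eqref{Ls} and integration by parts, $\ell_\phi(u)=\int_0^R\phi\,\cL^2u\,dr$ when $R=\infty$ and $\phi=g_\lambda$. The same holds when $R<\infty$ and $\phi$ is a $C^1$, piecewise smooth function that equals $g_\lambda$ near $0$ and vanishes near $R$.

In the rest of this section $\lambda=1$, $2<R\leq\infty$, and $u$ is admissible. The principal terms in the time derivative of $H_1$ will be $\cT-\cQ+\ell$, where
\[
\cT=\frac13\int_0^Rw_ru^3\,dr,\qquad \cQ=\int_0^Rw\,u\,\cL^2u\,dr+\frac12\int_0^Rg_ru^2\,dr,\qquad \ell=\ell_g(u).
\]
We estimate them in terms of
\[
V=v|_{s=0},\qquad P=p|_{s=0},\qquad \Lambda=\sup_{s\leq0}|p|,
\]
and two outer energies $Y$ and $Z$ defined below. Note that $|v-V|\leq\Lambda|s|$ for $s\leq0$.

\subsection*{The quadratic term}
Let $W=w/r$, so that $\int wu\cL^2u\,dr=\int Wv(v''''-4v'')\,ds$. For $s\neq0$, direct differentiation shows that
\[
Wv(v''''-4v'')=Wp'^2+(4W-2W'')p^2+\big(\tfrac12W''''-2W''\big)v^2+\Theta',
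\]
where
\[
\Theta=Wvp''-W'vp'-Wpp'+W'p^2+(W''-4W)vp+\big(2W'-\tfrac12W'''\big)v^2 .
\]
We have $W=\frac12(3-r^2)$ for $s<0$ and $W=e^{-s}$ for $s>0$. At $s=0$, $W$ and $W'$ are continuous, $W''$ jumps from $-2$ to $1$, and $W'''$ jumps from $-4$ to $-1$. Hence $\Theta(0^-)-\Theta(0^+)=\frac32V^2-3VP$. Also $\Theta(-\infty)=0$, and $\Theta(s_R)=p(s_R)^2/R$ by \eqref{BCs}; this last term is absent if $R=\infty$. Adding the term with $g_r$, we obtain
\begin{equation}\label{Q1}
\cQ=I-J+\frac32V^2-3VP+\frac{p(s_R)^2}{R}+\int_0^{s_R}e^{-s}\big(p'^2+2p^2+Uv^2\big)\,ds,
\end{equation}
where
\[
I=\int_{-\infty}^0\Big(\frac{3-r^2}2p'^2+(6+2r^2)p^2\Big)ds,\qquad J=\frac3{128}\int_{-\infty}^0r^4(14-5r^2)v^2\,ds,
\]
and $U=-\frac32+\frac12r^4g_r$. With $y=r/2$, this reads
\[
U=-\tfrac32-\tfrac{21}2y^5+15y^7\quad(1\leq r\leq2),\qquad U=3\quad(r\geq2).
\]
Thus the profile has made the potential positive for $r\geq2$.

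We complete the square in the last integral of \eqref{Q1}, as in the classical theory of the second variation. Define
\[
B=-\tfrac54+\tfrac{35}8y-\tfrac74y^2-\tfrac78y^5+\tfrac12y^7\quad(1\leq r\leq2),\qquad B=1\quad(r\geq2).
\]
Then $B$ is $C^1$ and $B''-3B'+2B=U-1$. At $r=1$ we have $B=\frac{61}{128}$ and $2B-B'=-\frac14$. Since $1-y^5\leq\frac54(1-y^4)$ on $[0,1]$,
\[
\frac{dB}{dy}=\tfrac{35}8(1-y^4)-\tfrac72y(1-y^5)\geq0,\qquad\text{so that}\quad \tfrac{61}{128}\leq B\leq1 .
\]
Put $f=p'+p+Bv$ and $\Xi=e^{-s}\big(p^2+2Bvp+(2B-B')v^2\big)$. Expanding both sides, one verifies that
\[
e^{-s}\big(p'^2+2p^2+Uv^2\big)+\Xi'=e^{-s}\big(f^2+2Bp^2+(1-B^2)v^2\big).
\]
We define $Y,Z\geq0$ by
\[
Y^2=\int_0^{s_R}2Bp^2e^{-s}\,ds,\qquad Z^2=\int_0^{s_R}f^2e^{-s}\,ds .
\]
The value $\Xi(s_R)=p(s_R)^2/R$ cancels the boundary term in \eqref{Q1}, while $\Xi(0)=P^2+\frac{61}{64}VP-\frac14V^2$. Therefore
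\begin{equation}\label{Q2}
\cQ\geq I-J+P^2-\tfrac{131}{64}VP+\tfrac54V^2+Y^2+Z^2 .
\end{equation}

The product of the two coefficients in $I$ is $9-r^4\geq8$. It follows that
\[
I\geq2\sqrt2\int_{-\infty}^0|(p^2)'|\,ds\geq2\sqrt2\,(2\Lambda^2-P^2).
\]
As $|P|\leq\Lambda$, we get $I+P^2\geq(1+2\sqrt2)\Lambda^2$. Using $|v|\leq|V|+\Lambda|s|$ and $\int_{-\infty}^0|s|^ne^{ms}ds=n!/m^{n+1}$, we also find
\begin{equation}\label{J}
J\leq\tfrac1{16}V^2+0.035|V|\Lambda+0.01\Lambda^2 .
\end{equation}
Consequently,
\begin{equation}\label{Q3}
\cQ\geq1.18V^2-2.09|V|\Lambda+3.81\Lambda^2+Y^2+Z^2 .
\end{equation}

\subsection*{The linear term}
Write $\Gamma=\Gamma_g$. Then $\Gamma'=\frac{15}{128}r^2$ and $\Gamma''=\frac{15}{64}r^2$ for $r<2$, while $\Gamma'=15r^{-5}$ and $\Gamma''=-75r^{-5}$ for $r>2$. For $s<0$ the integrand in \eqref{ell} equals $\frac{15}{64}(r^2p)'$. For $s>0$ we substitute $p'=f-p-Bv$, and we integrate the term containing $v$ by parts with the help of $G(s)=\int_s^\infty\Gamma''B\,ds$. This yields
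\[
\ell=\tfrac{15}{64}P-G(0)V+\int_0^{s_R}\Gamma''f\,ds+\int_0^{s_R}(4\Gamma'-\Gamma''-G)\,p\,ds .
\]
For $r\geq2$ we have $G=-15r^{-5}$, so the coefficient of $p$ is $150r^{-5}$. For $1\leq r\leq2$ we have $-\frac{15}{32}\leq G\leq0$, because $0\leq B\leq1$. There the coefficient lies between $0$ and $\frac{15}{64}(r^2+2)$. Hence
\begin{align*}
\int_1^\infty\Gamma''^2\,dr&=\Big(\frac{15}{64}\Big)^2\frac{31}5+\frac{75^2}{9\cdot2^9}<1.25^2,\\
\int_1^\infty\frac{(4\Gamma'-\Gamma''-G)^2}{2B}\,dr&\leq\frac{64}{61}\Big(\frac{15}{64}\Big)^2\frac{293}{15}+\frac{150^2}{18\cdot2^9}<1.9^2 .
\end{align*}
Since $e^s\,ds=dr$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{lin}
|\ell|\leq0.5|V|+0.25\Lambda+1.9Y+1.25Z .
\end{equation}

\subsection*{The optimality condition}
Introduce the measure $d\mu=r^3w_r\,dr=\frac32(e^{4s}-e^{6s})\,ds$ on $s<0$. Its moments are
\begin{equation}\label{mom}
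8\int|s|^n\,d\mu=1,\ \frac5{12},\ \frac{19}{72},\ \frac{65}{288}\qquad\text{for } n=0,1,2,3 .
\end{equation}
We have $\cT=\frac13\int v^3\,d\mu$, and
\begin{equation}\label{N}
N:=\int v^2\,d\mu\leq\frac18\Big(V^2+\frac56|V|\Lambda+\frac{19}{72}\Lambda^2\Big).
\end{equation}
The function $3g+rg_r$ vanishes for $r\geq2$. For $r\leq2$,
\[
-r(3g+rg_r)\,dr=\tfrac{35}{16}\,d\kappa,\qquad \kappa=3y^4-2y^6,
\]
and $d\kappa$ is a probability measure on $0<r<2$. With $\bar v=\int v\,d\kappa$, differentiation of \eqref{H} gives
\begin{equation}\label{opt}
\frac{\partial H_\lambda(u)}{\partial\lambda}\Big|_{\lambda=1}=-\frac N2-\frac{35}{16}\bar v+\frac{105}8=\frac{35}{16}\Big(6-\bar v-\frac8{35}N\Big).
\end{equation}
To compare $\bar v$ with $V$, we integrate by parts:
\[
\bar v-V=\int_0^{\log2}(1-\kappa)\,p\,ds-\int_{-\infty}^0\kappa\,p\,ds .
\]
Here $\int_{-\infty}^0\kappa\,ds=\frac1{24}$, and
\[
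\int_1^2(1-\kappa)^2dr=2\int_{1/2}^1\big(1-6y^4+4y^6+9y^8-12y^{10}+4y^{12}\big)dy<0.24 .
\]
Since $0.24\cdot\frac{64}{61}<0.51^2$, we conclude that
\begin{equation}\label{vbar}
|\bar v-V|\leq\tfrac1{24}\Lambda+0.51Y .
\end{equation}

\subsection*{The cubic term}
From now on we assume that the derivative \eqref{opt} is nonnegative, that is,
\begin{equation}\label{con}
N\leq\tfrac{35}8(6-\bar v).
\end{equation}
Let $S=V+\frac32\Lambda$. By Lemma \ref{cubic} of the appendix,
\[
\cT\leq\tfrac13S_+N\leq2N+\tfrac13(S-6)_+N .
\]
If $S>6$, then \eqref{con} and the inequality $4ab\leq(a+b)^2$ give
\[
\tfrac13(S-6)N\leq\tfrac{35}{24}(S-6)(6-\bar v)\leq\tfrac{35}{96}(S-\bar v)^2 .
\]
The value $V$ cancels in this difference: by \eqref{vbar}, $0<S-\bar v\leq\frac{37}{24}\Lambda+0.51Y$. Using $(a+b)^2\leq\frac32a^2+3b^2$, we obtain in either case
\begin{equation}\label{T}
\cT\leq2N+1.3\Lambda^2+0.29Y^2 .
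\end{equation}

\subsection*{The main inequality}
By \eqref{N}, $\frac52N\leq0.32V^2+0.27|V|\Lambda+0.09\Lambda^2$. Together with \eqref{Q3} and \eqref{T}, this implies
\[
\cQ-\cT-\tfrac12N\geq0.86V^2-2.36|V|\Lambda+2.42\Lambda^2+0.71Y^2+Z^2 .
\]
Since $|V|\Lambda\leq\frac14V^2+\Lambda^2$, we arrive at
\begin{equation}\label{QN}
\cQ-\cT-\tfrac12N\geq\cN:=0.27V^2+0.06\Lambda^2+0.71Y^2+Z^2 .
\end{equation}
Next, \eqref{lin} and \eqref{vbar} give $|\ell|+2|\bar v|\leq2.5|V|+\frac13\Lambda+2.92Y+1.25Z$. We have
\[
\frac{2.5^2}{0.27}+\frac{1}{9\cdot0.06}+\frac{2.92^2}{0.71}+1.25^2<39 ,
\]
so the Cauchy--Schwarz and Young inequalities yield
\begin{equation}\label{lN}
|\ell|+2|\bar v|\leq\sqrt{39\,\cN}\leq0.9\,\cN+11 .
\end{equation}
It follows that $\cQ-\cT-\ell\geq\frac1{10}\cN-11$.

If equality holds in \eqref{con} we gain more. In that case $\frac12N\geq\frac{16}{35}N=12-2\bar v$, and \eqref{QN} and \eqref{lN} give $\cQ-\cT-\ell\geq\frac1{10}\cN+1$. Let $\theta=0$ if equality holds in \eqref{con}, and $\theta=1$ otherwise. We have shown that
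\begin{equation}\label{main0}
\cQ-\cT-\ell\geq1+\tfrac1{10}\cN-12\theta .
\end{equation}

It remains to recover the full dissipation. From \eqref{Q2}, \eqref{J}, \eqref{lin}, \eqref{N} and \eqref{T} we also have $\cQ-\cT-\ell\geq I-C(1+\cN)$. A convex combination of this bound and \eqref{main0}, with small weight on the former, gives
\[
\cQ-\cT-\ell\geq c\,(1+\cN+I)-12\theta .
\]
Finally, by \eqref{Ls},
\[
\cD_1(u)=\int_{-\infty}^{s_R}W\Big((p'+p)^2+p^2+\frac{r^4v^2}{(1+r)^4}\Big)ds .
\]
The part $s<0$ is at most $C(I+V^2+\Lambda^2)$. For $s>0$ we use $p'+p=f-Bv$. The identity $\int e^{-s}v^2=V^2+2\int e^{-s}vp$ implies $\int e^{-s}v^2\leq2V^2+4\int e^{-s}p^2\leq C\cN$. Hence $\cD_1(u)\leq C(\cN+I)$, and we have established the following.

\begin{proposition}\label{key}
Let $2<R\leq\infty$, let $u$ be admissible, and assume that $\partial_\lambda H_\lambda(u)\geq0$ at $\lambda=1$. Then
\[
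\cQ-\cT-\ell\geq c\,\big(1+\cD_1(u)\big)-12\theta,
\]
where $\theta=0$ if this derivative vanishes and $\theta=1$ otherwise.
\end{proposition}

\section{Global existence of solutions}
We first derive a differential inequality that is valid in both domains. Fix $0<\lambda_0\leq\frac14$. In the plane we put $\chi=0$. In the disk, $\chi$ will be a smooth function, chosen in section 6, that vanishes for $r\leq2\lambda_0$ and equals $3r^{-3}$ near $r=R$. Then $g_\lambda+\chi$ vanishes near $R$ for all $\lambda\leq\lambda_0$, and $w_\lambda=1$ on the support of $\chi$. We define
\begin{equation}\label{F}
F(u)=\max_{0<\lambda\leq\lambda_0}H_\lambda(u)-\int_0^R\chi u\,dr .
\end{equation}
Since $w_\lambda\leq\frac{3r}{2\lambda}$ and $\int g_\lambda^2r^{-1}dr\leq C\lambda^{-6}$, Young's inequality gives
\begin{equation}\label{up}
H_\lambda(u)\leq C\lambda^{-1}E+C\lambda^{-3}E^{1/2}-\tfrac{21}8\lambda^{-5}\leq CE^{5/4}-\lambda^{-5}.
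\end{equation}
Since $\int g_\lambda^2w_\lambda^{-1}dr\leq C\lambda^{-5}$, we also have
\begin{equation}\label{two}
\frac14\int_0^Rw_\lambda u^2\,dr-C\lambda^{-5}\leq H_\lambda(u)\leq\int_0^Rw_\lambda u^2\,dr+C\lambda^{-5}.
\end{equation}

Let $u$ be a solution of \eqref{rad}, and write $F(t)=F(u(t))$. By \eqref{up} and \eqref{two}, the maximum in \eqref{F} is attained, and on compact subintervals of $(0,T_*)$ the maximizers stay away from zero. Therefore $F$ is locally Lipschitz.

Let $t$ be a point where $F$ is differentiable, and let $\lambda$ be a maximizer at that time. The function $H_\lambda(u(\cdot))-\int\chi u(\cdot)\,dr$ lies below $F$ and touches it at $t$. So the two have the same derivative, and $dF/dt$ can be computed with $\lambda$ frozen.

Set $\tilde u(r)=\lambda^3u(\lambda r,t)$, which is admissible on $(0,R/\lambda)$, with $R/\lambda\geq4$. We have $H_{\lambda\sigma}(u)=\lambda^{-5}H_\sigma(\tilde u)$ for $\sigma>0$, and $\cD_\lambda(u)=\lambda^{-9}\cD_1(\tilde u)$. Thus $\tilde u$ satisfies the hypothesis of Proposition \ref{key}, with $\theta=0$ unless $\lambda=\lambda_0$. Multiplying \eqref{rad} by $w_\lambda u-g_\lambda-\chi$ and integrating with respect to $dr$, we get
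\begin{align*}
\frac{dF}{dt}={}&\lambda^{-9}(\cT-\cQ+\ell)(\tilde u)-\int_0^R(w_\lambda u-g_\lambda-\chi)\,\cL u\,dr\\
&+\ell_\chi(u)-\frac12\int_0^R\chi_ru^2\,dr .
\end{align*}
By Proposition \ref{key}, the first term is at most $-c(\lambda^{-9}+\cD_\lambda)+12\lambda_0^{-9}$. By \eqref{Ls}, \eqref{ell} and the Cauchy--Schwarz inequality, the next two are bounded by
\[
C\cD_\lambda^{1/2}\Big(\int_0^Rw_\lambda u^2\,dr+\lambda^{-5}+\|\chi\|_*^2\Big)^{1/2},
\]
where $\|\chi\|_*^2=\int_0^R\big(\chi_{rr}^2+r^{-2}\chi_r^2+r^{-4}\chi^2+\chi^2\big)dr$. Hence, for almost every $t$,
\begin{align}
\frac{dF}{dt}\leq{}&-c_1\big(\lambda^{-9}+\cD_\lambda\big)+C_1\Big(\int_0^Rw_\lambda u^2\,dr+\lambda^{-5}+\|\chi\|_*^2\Big)\notag\\
&-\frac12\int_0^R\chi_ru^2\,dr+12\lambda_0^{-9}.\label{dF}
\end{align}
The constants $c_1$ and $C_1$ do not depend on $R$, $\lambda_0$ or $\chi$.

We now take $\Omega=\nR^2$ and $\lambda_0=\frac14$. By \eqref{two}, $\int w_\lambda u^2dr\leq4F+C\lambda^{-5}$. Any multiple of $\lambda^{-5}$ is at most $c_1\lambda^{-9}$ plus a constant, so \eqref{dF} becomes
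\[
\frac{dF}{dt}\leq4C_1F+C .
\]
We have $F\geq H_{\lambda_0}\geq\frac14E_*-C$, and \eqref{up} bounds $F(t)$ as $t\to0$. Gronwall's Lemma then gives
\begin{equation}\label{Estar}
E_*(u(t))\leq C\big(1+E(u_0)^{5/4}\big)e^{Ct},\qquad 0\leq t<T_* .
\end{equation}

To pass from $E_*$ to $E$, let $D=\int_0^\infty(\cL u)^2r\,dr=\frac1{2\pi}\|\nabla\Delta h\|_{L^2}^2$. Multiplying \eqref{rad} by $ru$ yields
\[
\frac12\frac{dE}{dt}+D\leq E^{1/2}D^{1/2}+\frac13\int_0^\infty|u|^3\,dr .
\]
Let $m=\|u\|_{L^\infty}$. For $0<\eta\leq1$ we have $\int u^2dr\leq\eta m^2+E_*/\eta$. The choice $\eta=\min\{1,E_*^{1/2}/m\}$ gives
\[
\int_0^\infty|u|^3\,dr\leq2m^2E_*^{1/2}+2mE_*\leq3m^2E_*^{1/2}+E_*^{3/2}.
\]
Agmon's inequality for $\nabla h$ on $\nR^2$ gives $m^2\leq C(ED)^{1/2}$. Therefore
\[
\frac{dE}{dt}\leq C(1+E_*)E+E_*^{3/2}.
\]
In view of \eqref{Estar}, $E$ stays bounded on bounded time intervals. With Lemma \ref{local}, this completes the proof of our first theorem.

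\begin{theorem}\label{thm_plane}
Let $h_0\in H^1(\nR^2)$ be radially symmetric. Then the solution of \eqref{KS} with initial value $h_0$ exists for all $t\geq0$, is smooth for $t>0$, and satisfies \eqref{Estar}.
\end{theorem}

\section{Absorbing sets and attractors}
In the disk we use $\chi$ to damp the long unstable waves. This second profile is of the type introduced in \cite{NST}: it increases in the bulk and returns to zero in a thin layer at the wall.

Let $\lambda_0\leq\frac18$ and $M\geq16$ be absolute constants, to be fixed below, and put $\delta=(MR)^{-1/2}\leq\frac14$. Choose a smooth function $\chi_0$ that vanishes on $[0,2\lambda_0]$, has slope between $0$ and $1$, and has slope $1$ for $r\geq4\lambda_0$. Choose a cutoff $\zeta$ that equals $1$ for $r\leq R-\delta$ and $0$ for $r\geq R-\delta/2$, with $|\partial_r^j\zeta|\leq C\delta^{-j}$ for $j\leq2$. We set
\[
\chi=M\zeta\chi_0+3(1-\zeta)r^{-3}.
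\]
Then $\chi_r\geq0$ on $(0,R-\delta)$ and $\chi_r=M$ on $(4\lambda_0,R-\delta)$. On $(R-\delta,R)$ we have $|\chi_r|\leq CMR/\delta$. Since $u(R)=0$,
\[
\int_{R-\delta}^R\big(|\chi_r|+M\big)u^2\,dr\leq CMR\,\delta^2\sup_{[R-\frac12,R]}u_r^2=C\sup_{[R-\frac12,R]}u_r^2 .
\]
We interpolate the last quantity between $\int u_{rr}^2\,dr$ and $\int u^2\,dr$ on the interval $[R-\frac12,R]$, where $w_\lambda=1$. This gives
\begin{equation}\label{damp}
-\frac12\int_0^R\chi_ru^2\,dr\leq\frac{c_1}2\cD_\lambda+\Big(C_2-\frac M2\Big)\int_{4\lambda_0}^Ru^2\,dr ,
\end{equation}
with $C_2$ independent of $M$, $\lambda_0$ and $R$. Near the center the dissipation is enough, because
\[
\cD_\lambda\geq(5\lambda_0)^{-4}\int_0^{4\lambda_0}w_\lambda u^2\,dr .
\]
We now fix $\lambda_0$ and $M$ so that
\[
\tfrac12c_1(5\lambda_0)^{-4}\geq C_1+1,\qquad \tfrac12M\geq C_1+C_2+1 .
\]
With these choices $\int\chi^2dr\leq CR^3$, and $\|\chi\|_*^2\leq C(R^3+R^2\delta^{-3})\leq CR^{7/2}$. Inserting \eqref{damp} into \eqref{dF}, we obtain
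\[
\frac{dF}{dt}\leq-\int_0^Rw_\lambda u^2\,dr-\lambda^{-5}+CR^{7/2}.
\]
By \eqref{two}, $F\leq C\big(\int w_\lambda u^2dr+\lambda^{-5}+R^3\big)$. Hence
\[
\frac{dF}{dt}+cF\leq CR^{7/2}.
\]
Moreover, \eqref{up} and \eqref{two} imply that $\frac18E_*-CR^3\leq F\leq C(E^{5/4}+R^3)$. Gronwall's Lemma now gives
\begin{equation}\label{ball}
E_*(u(t))\leq CE(u_0)^{5/4}e^{-ct}+CR^{7/2},\qquad 0\leq t<T_* .
\end{equation}
Since $E\leq RE_*$, Lemma \ref{local} shows that $T_*=\infty$.

Every $u_0\in\nH$ is the derivative of a radial $h_0\in H^1(\Omega)$, which is unique up to a constant. Thus \eqref{rad} generates a continuous semigroup on $\nH$. By \eqref{ball} it has an absorbing ball of radius $CR^{9/4}$. By the smoothing estimate in Lemma \ref{local} it also has an absorbing ball in the domain $D(\cL)$ of $\cL$, which is compactly embedded in $\nH$. A continuous semigroup on a Banach space with a compact absorbing set has a compact, connected global attractor \cite[Chapter I, Theorem 1.1]{T}. We collect these facts.

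\begin{theorem}\label{thm_disk}
Let $\Omega$ be a disk of radius $R\geq1$, and let $h_0\in H^1(\Omega)$ be radially symmetric. Then the solution of \eqref{KS}--\eqref{BC} with initial value $h_0$ exists for all $t\geq0$, is smooth for $t>0$, and satisfies \eqref{ball}. The semigroup generated by \eqref{rad} on $\nH$ has a compact, connected global attractor.
\end{theorem}

\section{Existence of an inertial manifold}
We use the following result (see \cite{FST}, \cite{Mi}). Let $\mathcal M$ be a positive self-adjoint operator on a Hilbert space $X$, with compact inverse and eigenvalues $\nu_1\leq\nu_2\leq\cdots$. Let $\mathcal G:D(\mathcal M^{1/2})\to X$ be globally Lipschitz and vanish outside a ball. If the sequence $\nu_{n+1}^{1/2}-\nu_n^{1/2}$ is unbounded, then the equation $u_t+\mathcal Mu=\mathcal G(u)$ has an inertial manifold. This means a finite-dimensional, positively invariant Lipschitz manifold that attracts all orbits exponentially.

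In the disk we take $X=\nH$ and $\mathcal M=\cL^2$. Then $\nu_n^{1/2}=(j_n/R)^2$, and the gap condition holds because $j_{n+1}-j_n\to\pi$. For $u\in D(\cL)$ we have
\[
\|u\|_{L^\infty}^2\leq2\int_0^R|uu_r|\,dr\leq\int_0^R\Big(u_r^2+\frac{u^2}{r^2}\Big)r\,dr=(-\cL u,u)_{\nH}.
\]
Therefore the map $u\mapsto-\cL u-uu_r$ from $D(\cL)$ to $\nH$ is Lipschitz on bounded sets. As usual, we obtain $\mathcal G$ by cutting this map off outside a ball that contains the absorbing ball of $D(\cL)$. Every solution of \eqref{rad} solves the modified equation for all large $t$, and the attractor lies on the manifold.

\begin{theorem}
In a disk of radius $R\geq1$, equation \eqref{rad}, modified only outside an absorbing ball of $D(\cL)$, has an inertial manifold. In particular, the attractor of Theorem \ref{thm_disk} has finite Hausdorff and fractal dimensions.
\end{theorem}

\section{Appendix: A weighted cubic inequality}
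Recall that $d\mu=\frac32(e^{4s}-e^{6s})\,ds$ on $s<0$.

\begin{lemma}\label{cubic}
Let $v$ be a bounded $C^1$ function on $(-\infty,0]$ with $v(0)=V$ and $|v'|\leq\Lambda$. Then
\[
\int v^3\,d\mu\leq\Big(V+\frac32\Lambda\Big)_+\int v^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Put $a=V+\frac35\Lambda$. Suppose first that $a\leq0$. Then $v\leq\Lambda(|s|-\frac35)$, and by \eqref{mom},
\[
8\int v^3\,d\mu\leq\Lambda^3\Big(\frac{65}{288}-\frac95\cdot\frac{19}{72}+\frac{27}{25}\cdot\frac5{12}-\frac{27}{125}\Big)\leq0 .
\]

Suppose now that $a>0$, and let $\psi(z)=z^2(z-a)_+$. Then $z^3\leq az^2+\psi(z)$ for all $z$, and $|d\psi/dz|\leq3z^2$ almost everywhere. On $[-\frac35,0]$ we have $v\leq a$, so $\psi(v)=0$ there.

Let $\omega(s)=\frac32\big(\frac14e^{4s}-\frac16e^{6s}\big)$, so that $d\mu=\omega'\,ds$. For $s\leq-\frac35$ we have $e^{2s}\leq\frac13$, and therefore
\[
\frac{\omega}{\omega'}=\frac{\frac14-\frac16e^{2s}}{1-e^{2s}}\leq\frac7{24}.
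\]
Integrating by parts, we find
\[
\int\psi(v)\,d\mu=-\int_{-\infty}^{-3/5}\big(\psi(v)\big)'\,\omega\,ds\leq3\Lambda\int_{-\infty}^{-3/5}v^2\omega\,ds\leq\frac78\Lambda\int v^2\,d\mu .
\]
The lemma follows, since $\frac35+\frac78<\frac32$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM1} D. M. Ambrose and A. L. Mazzucato, \emph{Global existence and analyticity for the 2D Kuramoto--Sivashinsky equation}, J. Dynam. Differential Equations 31 (2019).
\bibitem{AM2} D. M. Ambrose and A. L. Mazzucato, \emph{Global solutions of the two-dimensional Kuramoto--Sivashinsky equation with a linearly growing mode in each direction}, J. Nonlinear Sci. 31 (2021).
\bibitem{AMM} D. M. Ambrose, A. L. Mazzucato and R. Montalto, \emph{Nonlinear instability in the 2D Kuramoto--Sivashinsky equation}, arXiv:2607.19887.
\bibitem{BBT} H. Bellout, S. Benachour and E. S. Titi, \emph{Finite-time singularity versus global regularity for hyper-viscous Hamilton--Jacobi-like equations}, Nonlinearity 16 (2003).
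\bibitem{BKRZ} S. Benachour, I. Kukavica, W. Rusin and M. Ziane, \emph{Anisotropic estimates for the two-dimensional Kuramoto--Sivashinsky equation}, J. Dynam. Differential Equations 26 (2014).
\bibitem{BG} J. C. Bronski and T. N. Gambill, \emph{Uncertainty estimates and $L_2$ bounds for the Kuramoto--Sivashinsky equation}, Nonlinearity 19 (2006).
\bibitem{CEES} P. Collet, J.-P. Eckmann, H. Epstein and J. Stubbe, \emph{A global attracting set for the Kuramoto--Sivashinsky equation}, Comm. Math. Phys. 152 (1993).
\bibitem{DS} A. Demirkaya and M. Stanislavova, \emph{Long time behavior for radially symmetric solutions of the Kuramoto--Sivashinsky equation}, Dyn. Partial Differ. Equ. 7 (2010).
\bibitem{FPTZ} A. Farhat, R. L. Panetta, E. S. Titi and M. Ziane, \emph{Long-time behavior of a two-layer model of baroclinic quasi-geostrophic turbulence}, J. Math. Phys. 53 (2012); arXiv:1203.5460.
\bibitem{FM} Y. Feng and A. L. Mazzucato, \emph{Global existence for the two-dimensional Kuramoto--Sivashinsky equation with advection}, Comm. Partial Differential Equations 47 (2022).
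\bibitem{FST} C. Foias, G. R. Sell and R. Temam, \emph{Inertial manifolds for nonlinear evolutionary equations}, J. Differential Equations 73 (1988).
\bibitem{GO} L. Giacomelli and F. Otto, \emph{New bounds for the Kuramoto--Sivashinsky equation}, Comm. Pure Appl. Math. 58 (2005).
\bibitem{GJO} M. Goldman, M. Josien and F. Otto, \emph{New bounds for the inhomogenous Burgers and the Kuramoto--Sivashinsky equations}, arXiv:1503.06059.
\bibitem{Go} J. Goodman, \emph{Stability of the Kuramoto--Sivashinsky and related systems}, Comm. Pure Appl. Math. 47 (1994).
\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Springer, 1981.
\bibitem{IKX} B. Ingimarson, I. Kukavica and Q. Xu, \emph{An $L^{5/6}$ bound for the periodic Kuramoto--Sivashinsky equation}, arXiv:2611.04134.
\bibitem{KT} Y. Kuramoto and T. Tsuzuki, \emph{Persistent propagation of concentration waves in dissipative media far from thermal equilibrium}, Progr. Theoret. Phys. 55 (1976).
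\bibitem{LM} A. Larios and V. R. Martinez, \emph{Remarks on the stabilization of large-scale growth in the 2D Kuramoto--Sivashinsky equation}, arXiv:2401.04888.
\bibitem{Lu} A. Lunardi, \emph{Analytic Semigroups and Optimal Regularity in Parabolic Problems}, Birkh\"auser, 1995.
\bibitem{Mi} M. Miklav\v{c}i\v{c}, \emph{A sharp condition for existence of an inertial manifold}, J. Dynam. Differential Equations 3 (1991).
\bibitem{Mo} L. Molinet, \emph{Local dissipativity in $L^2$ for the Kuramoto--Sivashinsky equation in spatial dimension 2}, J. Dynam. Differential Equations 12 (2000).
\bibitem{NST} B. Nicolaenko, B. Scheurer and R. Temam, \emph{Some global dynamical properties of the Kuramoto--Sivashinsky equations: nonlinear stability and attractors}, Phys. D 16 (1985).
\bibitem{ST} G. R. Sell and M. Taboada, \emph{Local dissipativity and attractors for the Kuramoto--Sivashinsky equation in thin 2D domains}, Nonlinear Anal. 18 (1992).
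\bibitem{Si} G. I. Sivashinsky, \emph{Nonlinear analysis of hydrodynamic instability in laminar flames. I}, Acta Astronaut. 4 (1977).
\bibitem{T} R. Temam, \emph{Infinite-Dimensional Dynamical Systems in Mechanics and Physics}, 2nd ed., Springer, 1997.
\bibitem{TM} H. Tiwari and M. T. Mohan, \emph{Global well-posedness of the Kuramoto--Sivashinsky equation in one and two dimensions under a codimension-one constraint}, arXiv:2610.00248.
\end{thebibliography}
\end{document}
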